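\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf The limiting resolvent and universal eigenvector correlations of weakly non-Hermitian random matrices}
\author{Claude}
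\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We add to a real, complex or quaternionic self-adjoint matrix $H$ an independent anti-self-adjoint matrix whose independent entries are of the size of the level spacing. We prove that the rescaled resolvent of the sum converges in Hilbert--Schmidt norm to a random meromorphic function. The limit is built from the local eigenvalue process of $H$ and an infinite Gaussian matrix. Only a weak form of delocalisation is required of the eigenvectors of $H$. For Wigner matrices it follows that the joint law of the eigenvalues and of all diagonal and off-diagonal Chalker--Mehlig overlaps is universal at weak non-Hermiticity, in the bulk and at the edge. In the quaternionic class this is shown for Gaussian $H$ and, after averaging the energy, for every delocalised $H$ that satisfies Hermitian bulk universality. In the complex and quaternionic classes we give the limiting law of the diagonal overlap and the mean off-diagonal overlap, conditioned on the spectrum. In the Hermitian limit the rescaled off-diagonal overlaps become independent $\chi^2_\beta$ variables divided by squared level distances.
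\end{abstract}

\section{Introduction}

The eigenvectors of a Gaussian Hermitian matrix are Haar distributed and independent of its eigenvalues. Once Hermiticity is broken, the eigenvectors are no longer orthogonal, and their angles are tied to the spectrum. Chalker and Mehlig \cite{CM} measured this by the matrix of overlaps $\cO_{ij}$ of left and right eigenvectors. Its diagonal entries are the squared condition numbers of the eigenvalues. Its off-diagonal entries are the covariances of the eigenvalue displacements under a small random perturbation.

Much is known for Gaussian ensembles. The law of $\cO_{ii}$ in the complex Ginibre ensemble was found in \cite{BD,Fy}, and a determinantal structure of the conditional means in \cite{ATTZ}. The quaternionic ensemble was studied by Akemann, F\"orster and Kieburg \cite{AFK} and by Dubach \cite{Du}, and its Pfaffian structure in \cite{ABN}. For non-Gaussian matrices with independent entries, Osman \cite{Os2} proved universality of the law of one diagonal overlap. Cipolloni, Erd\H{o}s and Xu \cite{CEX} proved optimal upper bounds for the off-diagonal ones. Replica calculations and numerical evidence for further symmetry classes are given in \cite{CXR}.

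The passage from Hermitian to non-Hermitian statistics takes place in the regime of weak non-Hermiticity, discovered by Fyodorov, Khoruzhenko and Sommers \cite{FKS}. Its eigenvalue statistics are known for the three elliptic Ginibre ensembles, in the bulk \cite{FKS,Ef,FN,Ka} and at the edge \cite{Be,AP}. In the complex bulk, their universality was proved for trace-constrained ensembles in \cite{ACV}, and for Wigner matrices with smooth densities by Osman \cite{Os1}. The eigenvector results we know of in this regime concern one diagonal overlap of a Gaussian matrix. They give its law at real eigenvalues \cite{FT,Ta} and its mean in the real and complex classes \cite{CFW,CW}.

Two questions were raised in \cite{AFK}. One is whether overlap statistics are universal for Wigner-type matrices in the three symmetry classes. The other is what they become at weak non-Hermiticity, and how the independence of the Hermitian case emerges. Here we answer the second question, and the first one in the weakly non-Hermitian regime. Our main result, Theorem \ref{thm:general}, is a limit theorem for the whole resolvent. It reduces the local statistics of the eigenvalues, eigenvectors and pseudospectrum of a weakly non-Hermitian matrix to the local eigenvalue statistics of its Hermitian part, whatever these are. Formally, the limit is the resolvent of
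\[
\diag(x_1,x_2,\dots)+\sigma a ,
\]
where $(x_j)$ is the limiting Hermitian point process and $a$ is an infinite anti-self-adjoint Gaussian matrix. The columns of $a$ are not square summable, and the expression has to be renormalised.

The proof needs no local law and no least singular value estimate for the non-Hermitian matrix. We write the resolvent as the ratio of a renormalised adjugate and a renormalised determinant, and control both by one second moment. Several ingredients are borrowed. Characteristic polynomials were treated as random analytic functions through second moments in \cite{BCG}. Their microscopic Hermitian limits appear in \cite{AW,CNN,So,LP}. Averages of determinants are turned into integrals of fixed dimension as in \cite{BH}. Lemma \ref{lem:gram} is a variant of the Gram bound of fermionic perturbation theory \cite{GK}.

The paper is organised as follows. Section \ref{sec:setup} defines the ensembles and states the results. In Section \ref{sec:finite} we compute the second moment at finite matrix size $N$, first for Gaussian and then for general entries. Section \ref{sec:limit} takes the large-$N$ limit and describes the limiting overlaps. Section \ref{sec:concl} lists what remains open. The Hermitian estimates are collected in Appendix \ref{app}.

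\section{Eigenvectors in weakly non-Hermitian ensembles}\label{sec:setup}

\subsection{Notation and the overlap matrix}

Let $\F$ be $\R$, $\C$ or $\mathbb{H}$, of real dimension $\beta=1,2,4$. Put $d=1$ for $\beta=1,2$ and $d=2$ for $\beta=4$. We represent quaternions by complex $2\times2$ matrices, so that an $N\times N$ matrix $M$ over $\F$ is a complex $dN\times dN$ matrix. Traces, determinants and eigenvalues refer to this representation. By $|M_{kl}|$ we mean the modulus of an entry in $\F$. For self-adjoint quaternionic matrices each Kramers pair of eigenvalues is listed once.

Let $J=I_N$ for $\beta=1$, and let $J$ be block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ for $\beta=4$. In these two cases every unitary $U$ over $\F$ satisfies $U^TJU=J$, and we set $\Theta^R=J\Theta^TJ^{-1}$. For $\beta=2$ we set $\Theta^R=0$.

A simple eigenvalue $z_i$ of a matrix $X$ has left and right eigenvectors with $L_i^\dagger R_i=1$. Its spectral projection $P_i=R_iL_i^\dagger$ is the residue of $(z-X)^{-1}$ at $z_i$. The overlaps are
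\begin{equation}
\cO_{ij}=(L_i^\dagger L_j)(R_j^\dagger R_i)=\Tr P_iP_j^\dagger .
\end{equation}
They are unitarily invariant, and continuous in the $P_i$ for the Hilbert--Schmidt (HS) norm.

\subsection{The ensembles}

Let $G$ have independent entries in $\F$, each with $\beta$ independent centred Gaussian components of variance $1/\beta$. We use the same letter for the infinite array and for its corners. Put
\begin{equation}
b=\frac{G+G^\dagger}{\sqrt2},\qquad a=\frac{G-G^\dagger}{\sqrt2},\qquad Y^{\rm G}=\sigma_+b+\sigma_-a,\qquad \kappa=\sigma_+^2-\sigma_-^2 .
\end{equation}
A random $N\times N$ matrix $Y$ over $\F$ is \emph{admissible}, with parameters $\sigma_\pm\ge0$, if the following holds. The pairs $(Y_{kl},Y_{lk})$, $k\le l$, are independent and centred, their real components have the same covariances as those of $Y^{\rm G}$, and $\E|Y_{kl}|^8$ is bounded uniformly in $k,l,N$. The case $\sigma_+=0$ is anti-self-adjoint, and $\sigma_+=\sigma_-$ includes matrices with independent entries.

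Let $H=U\diag(\lambda_j)U^\dagger$ be a self-adjoint matrix over $\F$. Choose a scale $\eps>0$, an energy $E\in\R$ and a centring $c\in\R$, all of which may depend on $N$. We allow $(H,E,c)$ to be random and independent of $Y$. We study
\begin{equation}\label{eq:X}
X=H+\eps Y\qquad\text{in the local coordinate $\zeta$ defined by}\qquad z=E+\eps(\zeta+\kappa c).
\end{equation}
Order the eigenvalues of $H$ by their distance from $E$, and put
\begin{equation}
x_j=\frac{\lambda_j-E}{\eps},\qquad g_j=\frac1{\ii-x_j},\qquad s=\sum_jg_j,\qquad w_k=\sum_j|g_j|\,|U_{kj}|^2 .
\end{equation}
Our assumptions on $H$, as $N\to\infty$, are these.
\begin{itemize}
\item[(H1)] $(s-c;\,x_1,x_2,\dots)$ converges in law to some $(s^\infty;\,x_1^\infty,x_2^\infty,\dots)\in\C\times\R^{\mathbb N}$.
\item[(H2)] $\sum_j|g_j|^p$ is tight for some $p\in(1,2)$.
\item[(H3)] $\sum_kw_k^{3/2}$ is tight, and $\max_kw_k\to0$ in probability.
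\end{itemize}
Only (H3) involves eigenvectors. For Wigner matrices $w_k$ is of order $N^{-1+o(1)}$ in the bulk and $N^{-2/3}$ at the edge.

We say that \emph{the local statistics of $X$ converge} if there are a locally finite set of distinct random points $\zeta_i$ and random HS operators $P_i$ with the following property. All matrices can be realised on one probability space such that, almost surely, in every bounded open set whose boundary avoids the $\zeta_i$, the rescaled eigenvalues are simple for large $N$ and can be matched bijectively with the limit points so that
\[
\zeta_i^{(N)}\to\zeta_i,\qquad U^\dagger P_i^{(N)}U\to P_i\quad\text{in HS norm}.
\]
Finite matrices are padded with zeros here. In particular all overlaps $\cO_{ij}$, and all traces of words in the $P_i$ and $P_j^\dagger$, converge jointly with the eigenvalues.

\subsection{Statement of the results}

\begin{theorem}[Limiting resolvent]\label{thm:general}
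Let $\beta\in\{1,2,4\}$, assume {\rm(H1)--(H3)}, and let $Y$ be admissible. There are random entire functions $D_N$ and $B_N$ such that $D_N(\zeta)$ is $\det(z-X)$ times a zero-free factor, and
\[
B_N(\zeta)/D_N(\zeta)=\eps\,U^\dagger(z-X)^{-1}U .
\]
The pair $(D_N,B_N)$ converges in law, locally uniformly in $\zeta$ and in HS norm, to a pair $(D,B)$ with $D\not\equiv0$ almost surely. The law of $(D,B)$ depends only on $\beta$, $\sigma_\pm$ and the law of the limit in {\rm(H1)}.

If the zeros of $D$ are almost surely simple, the local statistics of $X$ converge. This is always the case when $\sigma_+\sigma_->0$.
\end{theorem}

The theorem also gives the joint limit of the smallest singular values of $(X-z)/\eps$, and hence of the microscopic pseudospectrum.

We call $H$ a Wigner matrix if $\sqrt NH$ is self-adjoint with independent, centred, subgaussian real components having the same variances as those of $b$. They are identically distributed above the diagonal, and also on it. We consider the two scalings
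\begin{equation}\label{eq:scal}
\text{bulk: }|E|<2,\ \eps=N^{-1};\qquad\quad\text{edge: }E=2,\ \eps=N^{-2/3};\qquad\quad c=N\eps E/2 .
\end{equation}
From now on $A$ denotes an admissible matrix with $(\sigma_+,\sigma_-)=(0,1)$, independent of $H$.

\begin{theorem}[Universality]\label{thm:wigner}
Let $H$ be a real or complex Wigner matrix, or a matrix from the Gaussian symplectic ensemble (GSE), and let $\sigma>0$. In both scalings \eqref{eq:scal} the local statistics of $X=H+\sigma\eps A$ converge. The limit depends only on $\beta$, $\sigma$ and $E$. It is therefore that of the elliptic Ginibre ensemble of the same symmetry class.
\end{theorem}

No density is assumed, so that Bernoulli entries are allowed. With an average over $E$, the Hermitian part can be almost arbitrary.

\begin{theorem}[Averaged energy]\label{thm:avg}
Let $\beta\in\{1,2,4\}$. Suppose that the empirical spectral measure of $H$ converges weakly in probability to a probability measure $\mu$ with a positive $C^1$ density $\rho$ on an open interval $I_0$. Assume:
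\begin{itemize}
\item[(i)] averaged over $E$ in any compact subinterval of $I_0$, the correlation functions of $\{N(\lambda_j-E)\}$ converge vaguely to the average of those of the ${\rm Sine}_\beta$ process of density $\rho(E)$;
\item[(ii)] for some $\delta>0$, with probability tending to one, $|U_{kj}|^2\le N^{-\delta}$ for all $k$ and all $\lambda_j\in I_0$.
\end{itemize}
Let $E$ be independent and uniform on a compact interval $I\subset I_0$, let $\eps=1/N$, and let $c$ be the principal value of $\int(E-\lambda)^{-1}\mu(\dd\lambda)$. Then the local statistics of $X=H+\sigma\eps A$ converge for every $\sigma>0$. Given $E$, the limit is the Gaussian bulk limit at density $\rho(E)$.
\end{theorem}

For quaternionic Wigner matrices, (i) is treated in \cite{ESYY} under regularity assumptions on the entries. Condition (ii) follows from the usual Schur complement bound on the diagonal resolvent entries at distance $N^{-\delta}$ from the real axis.

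The last result describes the limit. In it, $\zeta_1$ and $\zeta_2$ are two distinct limit points, chosen as functions of the spectrum and not conjugate if $\beta=4$. The products run over the other points, with one point taken from each other conjugate pair if $\beta=4$.

\begin{theorem}[The limiting overlaps]\label{thm:law}
Consider the limit in Theorem \ref{thm:wigner}, in the bulk or at the edge.

{\rm(a)} Let $\beta\in\{2,4\}$ and $v=4\sigma^2/d$. Conditionally on all the $\zeta_l$,
\begin{align}
\cO_{11}&\overset{\rm law}{=}\prod_{l\ne1}\left(1+\frac{v|\xi_l|^2}{|\zeta_1-\zeta_l|^2}+\frac{(d-1)v|\xi_l'|^2}{|\zeta_1-\bar\zeta_l|^2}\right),\label{eq:O11}\\
\E\,\cO_{12}&=-\frac{v}{|\zeta_1-\zeta_2|^2}\prod_{l\ne1,2}\left(1+\frac{v}{(\zeta_1-\zeta_l)(\bar\zeta_2-\bar\zeta_l)}+\frac{(d-1)v}{(\zeta_1-\bar\zeta_l)(\bar\zeta_2-\zeta_l)}\right).\label{eq:O12}
\end{align}
Here $\xi_l,\xi'_l$ are independent standard complex Gaussians, and the products converge almost surely.

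{\rm(b)} Let $\beta\in\{1,2,4\}$. The limits for different $\sigma$ can be coupled so that, as $\sigma\to0$, exactly $d$ eigenvalues tend to each $x_j^\infty$. If $\Pi_j$ is the sum of their projections, then almost surely
\begin{equation}\label{eq:small}
\lim_{\sigma\to0}\sigma^{-2}\Tr\Pi_j\Pi_k^\dagger=-\frac{4d\,|a_{jk}|^2}{(x_j^\infty-x_k^\infty)^2},\qquad j\ne k .
\end{equation}
The variables $\beta|a_{jk}|^2$, $j<k$, are $\chi^2_\beta$ distributed, and independent of each other and of $(x_j^\infty)$.
\end{theorem}

Part (a) shows that the Gaussian product formulas of \cite{CM,BD,AFK,Du} hold in the limit for non-Gaussian matrices, whose Schur decomposition has no independence property. For $\beta=1,2$ the trace in \eqref{eq:small} is $\cO_{jk}$ itself.

\section{Computation of the second moment at finite $N$}\label{sec:finite}

\subsection{The renormalised determinant and adjugate}

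Fix $p\in(1,2)$ and $L>0$. Let $\mathcal B$ be the set of complex sequences with $|g_j|\le1$ and $\sum_j|g_j|^p\le L$, equipped with the $\ell^2$ metric. Identify a finitely supported $g\in\mathcal B$ with the matrix $\diag(g_jI_d)$, and put $s=\sum_jg_j$. For a matrix $Y$ and $\omega\in\C$, let $M=1+g(\omega+\kappa s-Y)$ and define
\begin{equation}\label{eq:DB}
F(g,\omega;Y)=(D,B)=e^{-ds\omega-d\kappa s^2/2}\,\big(\det M,\ \adj(M)\,g\big).
\end{equation}
This depends only on the entries of $Y$ indexed by the support of $g$. It lies in the Hilbert space $\C\oplus{\rm HS}$ with $\langle F,F'\rangle=D\overline{D'}+\Tr BB'^\dagger$. If $g=(\ii-h)^{-1}$ with $h=\diag(x_j)$, then
\begin{equation}\label{eq:res}
\det M=\frac{\det(\ii+\omega+\kappa s-h-Y)}{\det(\ii-h)},\qquad \frac BD=(\ii+\omega+\kappa s-h-Y)^{-1}.
\end{equation}
The shift and the prefactor in \eqref{eq:DB} are chosen so that $s$, which diverges at the edge, drops out of the second moment.

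Let $U$ be a deterministic unitary over $\F$ and $\widehat Y=U^\dagger YU$. Take $g,g'\in\mathcal B$ supported in $\{1,\dots,N\}$. Write $F=F(g,\omega;\widehat Y)$ and $F'=F(g',\omega;\widehat Y)$, and set
\[
Z(\tau)=\E\Big[D\overline{D'}\det\big(1+\tau(B/D)(B'/D')^\dagger\big)\Big].
\]
Then $\E\langle F,F'\rangle=Z(0)+\partial_\tau Z(0)$. By Cauchy's formula it suffices to study $Z(\tau)$ for $|\tau|=1$.

Let $\psi_f,\bar\psi_f$, $f=1,2$, be vectors of $dN$ Grassmann generators each. Let $[\,\cdot\,]$ be the Berezin integral with weight $\exp(\bar\psi_1^T\psi_1+\bar\psi_2^T\psi_2)$, normalised by $[1]=1$. Thus $[\exp\bar\psi^TK\psi]=\det(1+K)$. Choose square roots $\gamma_1=g^{1/2}$ and $\gamma_2=(\overline{g'})^{1/2}$, and introduce the \emph{fields}
\[
\phi_f=U\gamma_f\psi_f,\qquad\bar\phi_f=\overline U\gamma_f\bar\psi_f .
\]
Each site $k\in\{1,\dots,N\}$ carries $4d$ components of these fields. We need the bilinears
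\[
C_1=\bar\phi_1^T\phi_1,\qquad C_2=\bar\phi_2^T\phi_2,\qquad C_3=\bar\phi_1^T\phi_2,\qquad C_4=\bar\phi_2^T\phi_1 .
\]
For $\beta=1,4$ we continue the list $C_5,C_6,\dots$ with $\phi_f^TJ\phi_{f'}$ and $\bar\phi_f^TJ\bar\phi_{f'}$. None of the $C_r$ depends on $U$. Write $C(q)=\sum_rq_rC_r$. The Schur complement formula gives
\begin{equation}\label{eq:Z1}
Z(\tau)=e^{-ds\omega-d\kappa s^2/2}\;\overline{e^{-ds'\omega-d\kappa s'^2/2}}\;\big[e^{C(q^*)}\,\E e^{-\cL}\big],
\qquad \cL=\bar\phi_1^TY\phi_1+\bar\phi_2^TY^\dagger\phi_2,
\end{equation}
where $q^*=(\omega+\kappa s,\ \overline{\omega+\kappa s'},\ \tau,\ -1,\ 0,\dots)$.

\subsection{The Gaussian average}

In this subsection $Y=Y^{\rm G}$, and we allow $\sigma_\pm$ to range over a compact subset of $\C^2$. The covariances of $G$ are
\[
\E\Tr(G\Theta)\Tr(G^\dagger\Theta')=\tfrac1d\Tr\Theta\Theta',\qquad
\E\Tr(G\Theta)\Tr(G\Theta')=\E\Tr(G^\dagger\Theta)\Tr(G^\dagger\Theta')=\tfrac1d\Tr\Theta\Theta'^R .
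\]
We apply them to $\Theta_f=\phi_f\bar\phi_f^T$. One has
\[
\Tr\Theta_f\Theta_{f'}=-(\bar\phi_f^T\phi_{f'})(\bar\phi_{f'}^T\phi_f),\qquad
\Tr\Theta_f\Theta_{f'}^R=(\bar\phi_f^TJ\bar\phi_{f'})(\phi_{f'}^TJ^{-1}\phi_f)\quad(\beta=1,4).
\]
Since $Y=u_+G+u_-G^\dagger$ with $u_\pm=(\sigma_+\pm\sigma_-)/\sqrt2$ and $2u_+u_-=\kappa$, we obtain
\begin{equation}\label{eq:fierz}
\E\cL^2=\sum_{r,r'}\Gamma_{rr'}C_rC_{r'}=-\frac\kappa dC_1^2-\frac{\bar\kappa}dC_2^2+\sum_{r,r'\ge3}\Gamma_{rr'}C_rC_{r'} .
\end{equation}
The symmetric matrix $\Gamma$ does not depend on $N$.

Let $q$ be a centred complex Gaussian vector with $\E q_rq_{r'}=\Gamma_{rr'}$. By adding an independent circular Gaussian vector we arrange that $q$ has a density. Then $\exp(\frac12\E\cL^2)=\E_q\exp C(q)$. For an element $\mathcal Q$ of the Grassmann algebra define
\[
\Phi_q(\mathcal Q)=e^{-d(sq_1+\overline{s'}q_2)}\big[e^{C(q)}\mathcal Q\big].
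\]
This is an entire function of $q$ of exponential type. For such functions $f$ we have
\[
\E_q\,e^{\ell\cdot q}f(q)=e^{\ell\cdot\Gamma\ell/2}\,\E_qf(q+\Gamma\ell).
\]
Take $\ell=(ds,d\overline{s'},0,\dots)$. By \eqref{eq:fierz}, $\Gamma\ell=-(\kappa s,\overline{\kappa s'},0,\dots)$, and the resulting exponentials cancel the prefactor in \eqref{eq:Z1}. Hence, whenever $\E e^{-\cL}=\exp(\frac12\E\cL^2+V)$,
\begin{equation}\label{eq:Z2}
Z(\tau)=\E_q\,\Phi_{q+q^0}(e^V),\qquad q^0=(\omega,\bar\omega,\tau,-1,0,\dots).
\end{equation}
In the Gaussian case $V=0$.

Collect the $4d$ generators with index $j$ in a vector $\theta_j$, and put $t_j=\max(|g_j|,|g_j'|)$. The Berezin weight times $e^{C(q)}$ is $\exp(\frac12\sum_j\theta_j^T\mathsf A_j\theta_j)$, with
\[
\mathsf A_j=\Omega+\Lambda_jQ(q)\Lambda_j .
\]
Here $\Omega$ is a fixed antisymmetric orthogonal matrix, and $Q(q)$ is antisymmetric and linear in $q$. The matrix $\Lambda_j$ is diagonal, with entries $\gamma_{1,j}$ and $\gamma_{2,j}$, so that $\|\Lambda_j\|^2=t_j$. Therefore
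\begin{equation}\label{eq:prod}
\Phi_q(1)=\prod_j\hat\pi_j(q),\qquad \hat\pi_j(q)=e^{-d(g_jq_1+\overline{g'_j}q_2)}\pi_j(q),\qquad\pi_j(q)=\frac{\Pf\mathsf A_j}{\Pf\Omega}.
\end{equation}
The function $\pi_j$ is a polynomial in $q$, $g_j$ and $\overline{g'_j}$. It has constant term $1$, and its part linear in $q$ is $d(g_jq_1+\overline{g'_j}q_2)$. Thus
\begin{equation}\label{eq:local}
|\hat\pi_j(q)-1|\le Ct_j^2|q|^2\qquad\text{if }t_j|q|\le1 .
\end{equation}

\begin{lemma}\label{lem:gram}
Let $\ell_1,\dots,\ell_{2n}$, $n\ge0$, be linear forms in the generators, and let $\|\ell_i\|$ be the Euclidean norms of their coefficient vectors. Then, with $C$ independent of $N$ and $n$,
\[
|\Phi_q(\ell_1\cdots\ell_{2n})|\le2^ne^{CL|q|^p}\prod_i\|\ell_i\| .
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $\mathsf A=\bigoplus_j\mathsf A_j$ is invertible. Wick's theorem gives
\[
\big|[e^{C(q)}\ell_1\cdots\ell_{2n}]\big|^2=|\det\mathsf A|\,\big|\det(\ell_i^T\mathsf A^{-1}\ell_{i'})_{i,i'}\big|
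\le|\det\mathsf A|\,\|{\wedge^{2n}}\mathsf A^{-1}\|\prod_i\|\ell_i\|^2 .
\]
The factor in front of the last product is the product of all but the $2n$ smallest singular values $\varsigma$ of $\mathsf A$. It is at most $2^{2n}\prod_\varsigma\max(\varsigma,\frac12)$.

Take square roots, include the exponential in the definition of $\Phi_q$, and consider each block separately. If $t_j|q|$ is below a small constant, all singular values of $\mathsf A_j$ are at least $\frac12$. The block then contributes $|\hat\pi_j(q)|\le\exp(Ct_j^2|q|^2)$. Otherwise it contributes at most $\exp(Ct_j|q|)$. In both cases this is at most $\exp(Ct_j^p|q|^p)$, and $\sum_jt_j^p\le2L$.
\end{proof}

\begin{proposition}\label{prop:gauss}
The map $g\mapsto F(g,\omega;Y^{\rm G})$ extends uniquely from finitely supported sequences to a continuous map from $\mathcal B$ to $L^2$. The extension has a version that is entire in $(\omega,\sigma_+,\sigma_-)$, continuity holds locally uniformly in these variables, and $\E\|F\|^2\le Ce^{C|\omega|^p}$.
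\end{proposition}

\begin{proof}
By \eqref{eq:local}, the product $\prod_j\hat\pi_j(q)$ converges for all $g,g'\in\mathcal B$ and is continuous in $(g,g')$. By Lemma \ref{lem:gram} it is bounded by $e^{CL|q|^p}$, which is integrable because $p<2$. Hence \eqref{eq:Z2} shows that $\E\langle F,F'\rangle$ extends to a continuous function on $\mathcal B\times\mathcal B$, bounded by $Ce^{C|\omega|^p}$. Expanding the square, we see that $\E\|F-F'\|^2\to0$ when $g$ and $g'$ tend to the same point of $\mathcal B$. This gives the extension. Dominated convergence and the mean value inequality for holomorphic functions make the convergence locally uniform.
\end{proof}

\subsection{The average over non-Gaussian entries}

\begin{proposition}\label{prop:comp}
Let $Y$ be admissible, and let $g,g'\in\mathcal B$ and $U$ depend on $N$. Suppose that $g$ and $g'$ converge in $\ell^2$, and that $w_k=\sum_jt_j|U_{kj}|^2$ satisfies
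\[
W=\sum_kw_k^{3/2}\le C,\qquad\max_kw_k\to0 .
\]
Then $|\E\langle F,F'\rangle|\le Ce^{C|\omega|^p}$, and for each $\omega$ this expectation differs from its Gaussian value by $o(1)$.
\end{proposition}

\begin{proof}
Write $\cL=\sum_{k\le l}\cL_{kl}$, where $\cL_{kl}$ contains the entries $Y_{kl}$ and $Y_{lk}$. These terms are independent and commute. Each monomial of $\cL_{kl}$ is a field at $k$ times a field at $l$. A site carries at most eight fields, so $\cL_{kl}^9=0$. The cumulant expansion therefore terminates:
\[
\E e^{-\cL_{kl}}=\exp\big(\tfrac12\E\cL_{kl}^2+V_{kl}\big).
\]
Here $V_{kl}$ is a combination of boundedly many monomials with bounded coefficients. Each monomial consists of a group of at least three fields at $k$ and a group of at least three fields at $l$. The second moments are the Gaussian ones, so \eqref{eq:Z2} holds with $V=\sum_{k\le l}V_{kl}$.

A field at $k$ is a linear form of norm at most $w_k^{1/2}$, and $w_k\le1$. Lemma \ref{lem:gram} gives
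\[
|\Phi_q(V^n)|\le e^{CL|q|^p}(CW^2)^n .
\]
This proves the bound. By dominated convergence in $n$, $q$ and $\tau$, it remains to show that $\Phi_q(V^n)\to0$ for each $n\ge1$ and Lebesgue almost every $q$.

For the limiting sequences $g,g'$, each $\pi_j$ is a non-zero polynomial in $q$. Fix a $q$ at which none of them vanishes. Then $\|\mathsf A_j^{-1}\|\le C_q$ for all $j$ and all large $N$. For large $j$ this holds because $t_j$ is uniformly small, and for the remaining $j$ by continuity. By Wick's theorem, $\Phi_q$ of a monomial is $\Phi_q(1)$ times a sum over pairings of products of contractions. Up to unitary factors, the matrix of contractions is $\bigoplus_j\Lambda_j\mathsf A_j^{-1}\Lambda_j$. If $c_{kl}$ is the largest modulus of a contraction between fields at $k$ and $l$, then
\[
c_{kl}\le C_q(w_kw_l)^{1/2},\qquad\sum_{k,l}c_{kl}^2\le C_q .
\]

Now $V^n$ is a sum over $2n$ site indices, each carrying a group of fields. We take absolute values and sum over all indices without restriction. The terms in which some group has at least four fields contribute at most $C_{q,n}W^{2n-1}\sum_kw_k^2$. In the other terms every group has exactly three fields. Since three is odd, every pairing then joins two different groups. By the Cauchy--Schwarz inequality these terms contribute at most
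\[
C_{q,n}W^{2n-2}\sum_{k,l}w_kw_lc_{kl}\le C_{q,n}W^{2n-2}\sum_kw_k^2 .
\]
Finally, $\sum_kw_k^2\le W\max_kw_k^{1/2}\to0$.
\end{proof}

\section{The large-$N$ limit}\label{sec:limit}

\subsection{Convergence of the resolvent}

We prove Theorem \ref{thm:general}, except for its last sentence. In view of \eqref{eq:res}, set
\begin{equation}\label{eq:DN}
\begin{aligned}
(D_N,B_N)(\zeta)&=F\big(g,\ \zeta-\ii-\kappa(s-c);\ U^\dagger YU\big),\\
(D,B)(\zeta)&=F\big(g^\infty,\ \zeta-\ii-\kappa s^\infty;\ Y^{\rm G}\big).
\end{aligned}
\end{equation}
Here $g^\infty_j=(\ii-x_j^\infty)^{-1}$, and $Y^{\rm G}$ is independent of the limit in (H1).

Along a subsequence of any given subsequence, Skorokhod's theorem lets us assume that all quantities in (H1)--(H3) converge almost surely. After conditioning we may thus take $H$, $E$ and $c$ deterministic. Since $|g_j|$ is non-increasing, (H2) gives $|g_j|\le(L/j)^{1/p}$. Hence $g\to g^\infty$ in $\ell^2$.

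Let $g^{[K]}$ be the truncation of $g$ to $j\le K$. Apply Proposition \ref{prop:comp} to the pairs formed from $g$ and $g^{[K]}$. With Proposition \ref{prop:gauss} and the mean value inequality, this gives for every $r$
\begin{equation}\label{eq:trunc}
\lim_{K\to\infty}\limsup_{N\to\infty}\ \E\sup_{|\omega|\le r}\big\|F(g,\omega;\widehat Y)-F(g^{[K]},\omega;\widehat Y)\big\|^2=0 .
\end{equation}

The function $F(g^{[K]},\,\cdot\,;\widehat Y)$ depends continuously on $g_1,\dots,g_K$ and on the $K\times K$ corner of $\widehat Y$. A real linear functional of this corner is a sum of independent centred terms indexed by $k\le l$. Its variance is the same as for $Y^{\rm G}$, whose law is invariant under conjugation by $U$. The sum of the third absolute moments of the terms is at most
\[
C_K\Big(\sum_{j\le K}\sum_k|U_{kj}|^3\Big)^2\le C_K\max_{j\le K}\max_k|U_{kj}|^2\le C_K\,\frac{\max_kw_k}{|g_K|}\longrightarrow0 .
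\]
By Lyapunov's theorem the corner converges in law to that of $Y^{\rm G}$. Together with \eqref{eq:trunc} and Proposition \ref{prop:gauss}, this proves that $(D_N,B_N)\to(D,B)$ in law.

To see that $D\not\equiv0$, we move the base point from $\ii$ to $\ii\eta$, $\eta\ge1$. Put $g^\eta_j=(\ii\eta-x_j^\infty)^{-1}$ and $\Delta=\sum_j(g_j^\eta-g_j^\infty)$, which converges absolutely. For truncated sequences, \eqref{eq:DB} and \eqref{eq:res} give the identity
\[
D(g^\infty,\ii\eta-\ii+\kappa\Delta)=e^{d\kappa\Delta^2/2}\prod_j\Big(\big(1+(\ii\eta-\ii)g_j^\infty\big)e^{-(\ii\eta-\ii)g_j^\infty}\Big)^d\;D(g^\eta,0),
\]
and it passes to the limit. The deterministic factor is not zero. As $\eta\to\infty$ we have $g^\eta\to0$ in $\mathcal B$, so $D(g^\eta,0)\to1$ in $L^2$. Hence $D\equiv0$ has probability zero.

Finally, realise the convergence almost surely. By Hurwitz's theorem the zeros of $D_N$ converge to those of $D$, with multiplicities. The integrals $\frac1{2\pi\ii}\oint B_N/D_N\,\dd\zeta$ over circles that avoid the zeros of $D$ converge in HS norm. If the zeros are simple, this is the convergence of the local statistics.

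\subsection{Simplicity of the limiting spectrum}

Let $\sigma_+\sigma_->0$ and fix $(s^\infty,x^\infty)$. We first note that $B/D$ has a pole at every zero of $D$. Indeed, its residue is an HS limit of non-zero projections, and these have norm at least one.

The $K\times K$ corner $y$ of $Y^{\rm G}$ has a density on the space of $K\times K$ matrices over $\F$, and it is independent of the other entries. This real space spans all complex $dK\times dK$ matrices. For truncated $g$, the function $D$ and the entries of $B$ are polynomials in $y$ of degree at most $dK$. If $e_{\alpha\alpha'}$ is a matrix unit in the corner, they satisfy
\begin{equation}\label{eq:rankone}
D(\zeta;y+te_{\alpha\alpha'})=D(\zeta;y)-tB_{\alpha'\alpha}(\zeta;y),\qquad t\in\C .
\end{equation}
All norms on polynomials of bounded degree are equivalent, so the coefficients converge in $L^2$, locally uniformly in $\zeta$. Thus the limit is also polynomial in $y$, it extends to complex $y$, and it satisfies \eqref{eq:rankone}.

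Condition on the entries outside the corner. Fix $n\ge2$ and a disc with rational centre and radius. Let $\mathcal S$ be the set of complex $y$ for which $D(\,\cdot\,;y)$ has no zero on the boundary and a single zero, of multiplicity $n$, inside. The power sums of the zeros in the disc are holomorphic in $y$. Near each of its points, $\mathcal S$ is therefore the common zero set of finitely many holomorphic functions. It either contains a complex neighbourhood of that point, or it meets the matrices over $\F$ in a null set near that point. So almost surely, for all $K$, all $n$ and all such discs, $y\in\mathcal S$ implies that $y$ is an interior point of $\mathcal S$.

Suppose now that $D$ has a multiple zero $\zeta_0$. Some entry $f=B_{\alpha'\alpha}/D$ has a pole there. Choose $K$ so that the corner contains this entry, and choose a disc that isolates $\zeta_0$. By \eqref{eq:rankone}, the perturbed function is $D\cdot(1-tf)$. In a punctured neighbourhood of $\zeta_0$, neither $D$ nor $f'$ vanishes, and $f$ takes every large value. For small $t\ne0$ the perturbed function therefore has a simple zero in the disc. Thus $y$ is a point of $\mathcal S$ that is not interior, an event of probability zero. This completes the proof of Theorem \ref{thm:general}. \qed

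\subsection{Bulk and edge universality}

We prove Theorems \ref{thm:wigner} and \ref{thm:avg}. Appendix \ref{app} verifies (H1)--(H3) in both settings. It also shows that $(x_j^\infty)$ is the ${\rm Sine}_\beta$ or ${\rm Airy}_\beta$ process, and that $s^\infty$ is a fixed function of this process. Theorem \ref{thm:general} thus gives a limit $(D,B)$ that does not depend on the laws of $H$ and $A$. It remains to show that its zeros are simple, although $\sigma_+=0$.

For this we may take $H$ Gaussian and $A=a$. Put $\vartheta=(1-N\eps^2)^{-1/2}$ and $\tilde\eps=\vartheta\eps$. Then $\vartheta H$ has the law of $H+\tilde\eps b$, so
\[
\vartheta X\overset{\rm law}{=}H+\tilde\eps\,(b+\sigma a).
\]
Since $\vartheta\to1$, conditions (H1)--(H3) also hold with $\tilde\eps$ and $\tilde c=\vartheta c$. Theorem \ref{thm:general} applies to the right-hand side with $\sigma_+=1$, and its limiting eigenvalues are simple. The two local coordinates of an eigenvalue $z$ of $X$ differ by
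\[
\Big(\frac{\vartheta z-E}{\tilde\eps}-(1-\sigma^2)\vartheta c\Big)-\Big(\frac{z-E}\eps+\sigma^2c\Big)
=\frac{(1-\vartheta^{-1})E}{\eps}-\vartheta c+\sigma^2(\vartheta-1)c=O(N^2\eps^3)=O(1).
\]
This difference is deterministic. The two limiting point processes are therefore translates of each other in law, and both are simple.

Multiplying the Gaussian matrix $H$ by a constant realises any density in the bulk. This covers the limits in Theorem \ref{thm:avg} as well. \qed

\subsection{The overlaps conditioned on the spectrum}

We prove Theorem \ref{thm:law}(a). By Theorem \ref{thm:wigner} we may again take $H$ and $A$ Gaussian. Let $X_\pm=(X\pm X^\dagger)/(2\eps)$ and $\|M\|^2=\sum_{k,l}|M_{kl}|^2$. The density of $X$ is proportional to
\[
\exp\Big(-\frac\beta4\big(N\eps^2\|X_+\|^2+\sigma^{-2}\|X_-\|^2\big)\Big).
\]
Bring $X/\eps$ to Schur form, with strictly upper triangular part $T$. Each of $\|X_\pm\|^2$ is a function of the eigenvalues plus $\frac12\|T\|^2$, and the Jacobian does not involve $T$. Given the eigenvalues, in any order, the entries of $T$ are thus independent Gaussians. Their complex components have variance
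\[
v_N=\frac4{d(\sigma^{-2}+N\eps^2)}\longrightarrow v .
\]
For such a $T$, formulas \eqref{eq:O11} and \eqref{eq:O12} hold exactly at finite $N$, with $v_N$ in place of $v$. For $\beta=2$ see \cite{BD} and \cite{CM}. For $\beta=4$ see \cite{Du} and \cite[Section 3.2]{AFK}. Those derivations use only the law of $T$.

To pass to the limit we control the distant eigenvalues. The growth bound in Proposition \ref{prop:gauss} and the mean value inequality give $|D_N(\zeta)|\le\exp(C_N(1+|\zeta|)^p)$, with tight random constants $C_N$. Since $D_N\to D\not\equiv0$, Jensen's formula bounds the number of $\zeta_l^{(N)}$ in $\{|\zeta|\le r\}$ by $C'_N(1+r)^p$, with $C'_N$ tight. As $p<2$, the sum of $|\zeta^{(N)}_l|^{-2}$ over $|\zeta_l^{(N)}|>r$ tends to zero in probability as $r\to\infty$, uniformly in $N$.

Label the eigenvalues by their distance from a fixed point for which ties in the limit have probability zero. For any fixed labels, the eigenvalues, the overlaps and the right-hand sides of \eqref{eq:O11} and \eqref{eq:O12} then converge jointly in law. Testing against bounded continuous functions of the spectrum proves \eqref{eq:O11}. Moreover $|\cO_{12}|^2\le\cO_{11}\cO_{22}$, and the finite-$N$ form of \eqref{eq:O11} shows that the conditional second moments of $\cO_{11}$ and $\cO_{22}$ are tight. This gives the conditional uniform integrability needed for \eqref{eq:O12}. A general choice of $\zeta_1,\zeta_2$ reduces to fixed labels by partitioning the probability space. \qed

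\subsection{The Hermitian limit}

We prove Theorem \ref{thm:law}(b), writing $x_j$ for $x_j^\infty$. Use the same $(x_j)$ and $a$ for all $\sigma$ in \eqref{eq:DN}. By Proposition \ref{prop:gauss}, $(D,B)$ is entire in $(\zeta,\sigma)$. At $\sigma=0$ the zeros of $D$ are the $x_j$, each of multiplicity $d$.

Let $e_j$ be the projection onto the $j$th block and $R_0=\sum_je_j/(\zeta-x_j)$. Taylor coefficients pass from the truncations to the limit, and $\kappa=-\sigma^2$. Hence $B/D=R_0+\sigma R_0aR_0+O(\sigma^2)$ in HS norm, away from the $x_j$. Integration around $x_j$ gives
\[
\Pi_j=e_j+\sigma\Pi_j'+O(\sigma^2),\qquad\Pi'_j=\sum_{l\ne j}\frac{e_jae_l+e_lae_j}{x_j-x_l}=-\Pi_j'^\dagger .
\]
The relations $\Pi_j\Pi_k=\delta_{jk}\Pi_j$ also pass to the limit. For $j\ne k$ they yield
\[
\Tr\Pi_j\Pi_k^\dagger=\Tr\big(\Pi_j(\Pi_k^\dagger-\Pi_k)^2\Pi_j\big)=4\sigma^2\Tr\big(e_j\Pi_k'^2e_j\big)+O(\sigma^3).
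\]
The last trace equals $\Tr(a_{jk}a_{kj})/(x_j-x_k)^2=-d|a_{jk}|^2/(x_j-x_k)^2$. This proves \eqref{eq:small}. \qed

\section{Conclusions}\label{sec:concl}

At weak non-Hermiticity, the local eigenvalue and eigenvector statistics are determined by the local eigenvalue statistics of the Hermitian part. One argument covers the three symmetry classes, the bulk and the edge, and the entire overlap matrix. Any Hermitian limit theorem that supplies (H1)--(H3) yields a limit theorem for the non-Hermitian resolvent, whether or not the Hermitian statistics are of Wigner--Dyson type.

Several points are not settled here. First, we prove convergence in law, and not convergence of the untruncated mean overlaps. For discrete entries these means need not exist, because multiple eigenvalues can occur. Second, Theorem \ref{thm:wigner} takes $H$ Gaussian when $\beta=4$. The only reason is that the Hermitian theorems quoted in the appendix are stated for $\beta=1,2$, although the method of \cite{BEYY} is noted there to apply to the symplectic class. Third, our constants grow with $\sigma$, so the method does not reach strong non-Hermiticity. It would also be interesting to average \eqref{eq:O12} over the spectrum in closed form, and to recover the formula of Chalker and Mehlig as $\sigma\to\infty$.

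\appendix
\section{The Hermitian input}\label{app}

Put $s(\eta)=\sum_j(\ii\eta-x_j)^{-1}$, so that $s=s(1)$. Suppose that the points $x_j$ converge in law and that (H2) holds. Suppose also that, for a function $s_*$ and every $\delta>0$,
\begin{equation}\label{eq:tail}
\lim_{\eta\to\infty}\limsup_{N\to\infty}\mathbb P\big(|s(\eta)-c-s_*(\eta)|>\delta\big)=0 .
\end{equation}
For fixed $\eta$, the terms of $s(1)-s(\eta)$ are $O(|g_j|^2)$, so this difference converges jointly with the points. Hence (H1) holds, with the limit in probability
\[
s^\infty=\lim_{\eta\to\infty}\Big(s_*(\eta)+\sum_j\Big(\frac1{\ii-x_j^\infty}-\frac1{\ii\eta-x_j^\infty}\Big)\Big).
\]
Criteria of this kind go back to \cite{AW}; see also \cite{So}. We shall find $s_*(\eta)=-\ii\pi\rho(E)$ in the bulk, where $\rho$ is the limiting density, and $s_*(\eta)=-\sqrt{\ii\eta}$ at the edge.

\subsection{Fixed energy}

Let $H$ be as in Theorem \ref{thm:wigner}. The points $x_j$ converge in law to ${\rm Sine}_\beta$ of density $\rho(E)=\sqrt{4-E^2}/2\pi$ in the bulk, and to ${\rm Airy}_\beta$ at the edge. This is proved in \cite{BEYY} and \cite{EYY} for $\beta=1,2$, and in \cite{VV,RRV} for the GSE.

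Let $z=E+\ii\eta$, $\cG=(z-H)^{-1}$ and $m_N=\Tr\cG/(dN)$. Let $m$ be the root of $m^2-zm+1=0$ with $\Im m<0$, and put $\varrho=|\Im m|$. For $\eta\le1$ we have $\varrho\asymp1$ in the bulk, $\varrho\asymp\sqrt\eta$ at the edge, and $|2m-z|\le C\varrho$ in both cases. For $\beta=1,2$ we use the local semicircle law \cite{EYY,BK}. It states that, uniformly in $N^{-1}\le\eta\le1$,
\begin{equation}\label{eq:ll}
|m_N-m|\prec\frac1{N\eta},\qquad|\cG_{kl}-\delta_{kl}m|\prec\sqrt{\frac\varrho{N\eta}}+\frac1{N\eta}.
\end{equation}
Here $\prec$ means a bound up to an arbitrarily small power of $N$, outside an event of probability smaller than any power of $N$. We need to remove this loss near the microscopic scale. Stronger results of this type are known for complex Wigner matrices \cite{CMS} and for $\beta$-ensembles \cite{BMP}. We include a short proof that covers all our cases.

\begin{lemma}\label{lem:noloss}
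There are $\eta_0,\delta,C>0$ such that $\E|m_N-m|^2\le C(N\eta)^{-2}$ for $\eta_0\eps\le\eta\le N^\delta\eps$. Moreover $\E|\Im m_N|\le C\varrho$ for $\eta_0\eps\le\eta\le1$.
\end{lemma}

\begin{proof}
Let $\Lambda=|m_N-m|$ and
\[
\cP=(m_N-m)(m_N-1/m)=m_N^2-\Tr(H\cG)/(dN).
\]
Since $\Im m_N<0$ and $\Im(1/m)\ge\varrho$, we have $|\cP|\ge\varrho\Lambda$. Apply the cumulant expansion to $\E\Tr(H\cG)\overline\cP$. The second-order terms cancel $m_N^2$. What is left of them is bounded by
\[
CN^{-2}|\Tr\cG^2||\cP|+CN^{-3}|\Tr\cG\cG^{\dagger2}||2m_N-z| .
\]
Using $\Tr\cG\cG^\dagger=dN|\Im m_N|/\eta$, we obtain
\begin{equation}\label{eq:loop}
\E|\cP|^2\le\frac C{N\eta}\E(\varrho+\Lambda)|\cP|+\frac C{(N\eta)^2}\E(\varrho+\Lambda)^2+\mathcal R .
\end{equation}
Here $\mathcal R$ collects the higher cumulants, and it vanishes in the Gaussian case.

Otherwise put $\Psi=(N\eps)^{-1}$, so that $N^{-1/3}\le\Psi\le C\varrho$. For $\eta\le N^\delta\eps$, the following bounds follow from \eqref{eq:ll}, up to factors $N^{C\delta}$. Diagonal entries of $\cG$ are $O(1)$, off-diagonal entries and $2m_N-z$ are $O(\Psi)$, and $\cP=O(\Psi^2)$. Derivatives of $m_N$ in the entries of $H$ are $O(\Psi^2)$, because $|(\cG^2)_{kl}|\le\max_k|\Im\cG_{kk}|/\eta$. Hence derivatives of $\cP$ are $O(\Psi^3)$.

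In the third cumulant term of an off-diagonal entry, either $\overline\cP$ is differentiated or an off-diagonal entry of $\cG$ remains. These terms total $O(N^{-1/2}\Psi^3)$. All other terms, and the remainder of an expansion to sufficiently high order, total $O(N^{-1}\Psi^2)$. Thus $|\mathcal R|\le N^{C\delta-1/6}\Psi^4$, which is $o(\varrho^2(N\eta)^{-2})$ for small $\delta$.

Now \eqref{eq:loop} gives
\[
\varrho^2\,\E\Lambda^2\le\E|\cP|^2\le C(\varrho^2+\E\Lambda^2)(N\eta)^{-2}.
\]
If $\eta_0$ is large, so is $N\eta\varrho$, and the first claim follows. It implies the second claim in the same range. For larger $\eta$ we use \eqref{eq:ll} if $\beta=1,2$. For the GSE the argument above is valid up to $\eta=1$.
\end{proof}

Since $s(\eta)=N\eps\,m_N(E+\ii\eps\eta)$ and $N\eps\,m(E+\ii\eps\eta)-c\to s_*(\eta)$, the lemma proves \eqref{eq:tail}. For $\eta\ge\eta_0$ it also bounds $\E|\Im s(\eta)|$ by $C$ in the bulk and by $C\sqrt\eta$ at the edge. Here we use $|s(\eta)|\le N/\eta$ when $\eps\eta\ge1$. For $1\le p<2$,
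\begin{equation}\label{eq:lp}
\sum_j|g_j|^p\le C\int_{\eta_0}^\infty|\Im s(\eta)|\,\eta^{-p}\,\dd\eta .
\end{equation}
This proves (H2) with $p=7/4$.

For (H3) and $\beta=1,2$ we use
\[
w_k\le C\eps\int_\eps^\infty|\Im\cG_{kk}(E+\ii\eta)|\,\frac{\dd\eta}\eta .
\]
By \eqref{eq:ll}, $w_k\prec N^{-1}$ in the bulk. At the edge, $\max_kw_k\le CN^{-2/3}$ with probability tending to one. Both bounds imply (H3).

For the GSE, $U$ is Haar distributed and independent of the eigenvalues. Minkowski's inequality bounds the conditional $L^4$ norm of $w_k$ by $CN^{-1}\sum_j|g_j|$. By \eqref{eq:lp} with $p=1$, the expectation of $\sum_j|g_j|$ is $O(\log N)$ in the bulk and $O(N^{1/3})$ at the edge. Hence $\sum_kw_k^{3/2}$ is tight and $\sum_kw_k^4\to0$ in probability.

\subsection{Averaged energy}

Consider the setting of Theorem \ref{thm:avg}. By (i) the points converge in law jointly with $E$, because ${\rm Sine}_\beta$ is determined by its correlation functions. Averaging over $E$ alone gives $\E\sum_j|g_j|^p\le C$ for $p>1$, and $\E\sum_j|g_j|\le C\log N$. The first bound is (H2). By (ii), with probability tending to one,
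\[
\max_kw_k\le N^{-\delta}\sum_j|g_j|+\frac CN .
\]
Since $\sum_kw_k=\sum_j|g_j|$, condition (H3) follows.

It remains to prove \eqref{eq:tail}. Let $\mu_N$ be the empirical measure and $S_\nu(z)=\int(z-\lambda)^{-1}\nu(\dd\lambda)$. Then $s(\eta)=S_{\mu_N}(E+\ii\eta/N)$, while $S_\mu(E+\ii\eta/N)\to c-\ii\pi\rho(E)$. Choose a continuous cutoff $0\le\chi\le1$, compactly supported in $I_0$ and equal to one near $I$. The measure $(1-\chi)(\mu_N-\mu)$ contributes $o(1)$ in probability, uniformly on $I$.

Let $\nu=\chi(\mu_N-\mu)$ and $f(u)=\Im S_\nu(u+\ii\eta/N)$. Up to sign, the real part of $S_\nu(u+\ii\eta/N)$ is the Hilbert transform of $f$. Kolmogorov's weak type inequality therefore gives
\[
\mathbb P\big(|S_\nu(E+\ii\eta/N)|>\delta\ \big|\ H\big)\le C\|f\|_{L^1(\R)}/\delta .
\]
The function $f$ is a multiple of the Poisson integral of $\nu$. Cut off the Poisson kernel continuously at distance $r\eta/N$. The tail contributes at most $C/r$ to $\|f\|_{L^1}$. Up to $o(1)$ in $L^1$, the rest is $\chi(u)$ times
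\[
\frac1\eta\sum_j\varphi\Big(\frac{N(\lambda_j-u)}\eta\Big)-\rho(u)\int\varphi ,
\]
where $\varphi$ is a fixed continuous function of compact support. By (i), the mean square of this expression, integrated against $\chi(u)^2\dd u$, converges to the corresponding integrated variance for ${\rm Sine}_\beta$. This variance tends to zero as $\eta\to\infty$, because the truncated two-point function of ${\rm Sine}_\beta$ decays at infinity. Letting $N$, $\eta$ and $r$ tend to infinity in this order proves \eqref{eq:tail}.

\end{document}
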